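\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{quest}[theo]{Question}
\newtheorem{definition}[theo]{Definition}
\newtheorem{clm}[theo]{Claim}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1:}\ }{\hfill$\Box$\medskip}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\rt}{\mathsf{t}}
\newcommand{\rc}{\mathsf{c}}
\newcommand{\bJ}{\mathbf{J}}

\begin{document}

\title{Optimal Corruption Detection in Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the corruption detection problem the vertices of a graph audit their
neighbors. Truthful vertices report correctly, the set $B$ of corrupt vertices
reports arbitrarily, and we wish to classify as many vertices as possible
without error. Alon, Mossel and Pemantle showed that on a Ramanujan graph of
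degree $d\ge100$ a truthful majority suffices to identify all but $32|B|/d$
vertices of each type. When the majority is slim their algorithm takes
exponential time.

We give an algorithm that takes linear time for any truthful majority. It
applies to every $(n,d,\lambda)$-graph with $\lambda\le d/3$, and on Ramanujan
graphs it leaves at most $(8+o(1))|B|/d$ vertices unidentified. The threshold
$1/3$, the constant $8$, and our bound for each fixed ratio $\lambda/d$ are all
best possible.

We then drop the expansion assumption. For every graph and every bound $b<n/2$
on the number of corrupt vertices, we determine the smallest worst-case number
of unidentified vertices up to a factor of $2$ in terms of vertex separators,
and we come within this factor in polynomial time. No polynomial-time algorithm
achieves a factor $2-\epsilon$ unless $P=NP$.
\end{abstract}

\section{Introduction}

Consider a network of agents, each of which is either truthful or corrupt. Every
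agent tells a central authority the types of its neighbors. The statements of
truthful agents are correct, while corrupt agents may lie and may coordinate
their lies. The authority knows that most agents are truthful, and wants to
deduce the types of as many agents as it can. This is the model of fault
diagnosis of Preparata, Metze and Chien~\cite{PMC}.

Alon, Mossel and Pemantle~\cite{AMP} discovered that on a good bounded-degree
expander almost every agent can be classified, even if the truthful agents win
by a single vote. In that situation their algorithm solves a maximum weight
independent set problem, and they give an $NP$-hardness result as evidence that
the inefficiency is inherent. They also ask for sharp criteria describing the
networks in which detection is possible.

We show that a margin of one vote can be handled in linear time, and we find the
exact dependence of the guarantee on the eigenvalue ratio of the network. We
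also give a criterion, and an efficient algorithm, for arbitrary networks.

\subsection{Formal Definitions and Main Results}

Except in Proposition~\ref{p:dir} and its proof, $G=(V,E)$ is a simple
undirected graph on $n$ vertices. We write $\partial S$ for the set of vertices
outside $S$ that have a neighbor in $S$. An \emph{$(n,d,\lambda)$-graph} is a
$d$-regular graph on $n$ vertices whose eigenvalues, other than the largest,
have absolute value at most $\lambda$. It is \emph{Ramanujan} if one can take
$\lambda=2\sqrt{d-1}$.

\begin{definition}[Report, Sound pair]
A \emph{report} $\rho$ assigns a value $\rho(u,v)\in\{\rt,\rc\}$ to each ordered
pair of adjacent vertices. A set $T\subset V$ is \emph{compatible} with $\rho$
if for every $u\in T$ and every neighbor $v$ of $u$ we have $\rho(u,v)=\rt$
exactly when $v\in T$. We always write $B=V\setminus T$. A compatible set is
\emph{valid} if $|T|>|B|$, and $\rho$ is \emph{feasible} if it has a valid set.
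A pair $(T',B')$ is \emph{sound} if $T'\subset T$ and $B'\subset B$ for every
valid $T$.
\end{definition}

The main result of \cite{AMP} (Theorems 1.4 and 2.1 there; we use the numbering
of the arXiv version) says that if $d^2\ge24\lambda^2$, then one can find a
sound pair for which $|T\setminus T'|$ and $|B\setminus B'|$ are each at most
$8\lambda^2|B|/d^2$. The running time is linear if
$|T|>(1/2+3\lambda^2/d^2)n$ and exponential otherwise. For $0<\theta\le1/3$ put
\[
\gamma(\theta)=\frac12\left(1-\sqrt{\frac{1-9\theta^2}{1-\theta^2}}\right)
=2\theta^2+O(\theta^4).
\]

\begin{theo}\label{t:main}
Let $G$ be an $(n,d,\lambda)$-graph with $\lambda\le d/3$. There is a
deterministic algorithm, running in time $O(|E|)$, which given a feasible report
returns a sound pair $(T',B')$ such that every valid $T$ satisfies
\[
|T\setminus T'|+|B\setminus B'|\le\gamma(\lambda/d)\,|B|.
\]
In particular this applies to every Ramanujan graph of degree $d\ge35$, with
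\[
\gamma=\frac12\left(1-\frac{\sqrt{d^2-36d+36}}{d-2}\right)=\frac8d+O(d^{-2}).
\]
\end{theo}

The theorem is consistent with the hardness result \cite[Theorem 1.5]{AMP},
which concerns deciding whether a report is feasible. Our algorithm is promised
that a valid set exists, and it never constructs one. The next result shows that
the range and the bound in Theorem~\ref{t:main} cannot be improved, whatever the
running time.

\begin{theo}\label{t:tight}
\begin{enumerate}
\item[(i)] For $0<\theta\le1/3$ and $\epsilon>0$ there are a degree $d$ and
arbitrarily large $(n,d,\theta d)$-graphs, each with a report and a valid set
$T$, such that every sound pair has
$|T\setminus T'|\ge(\gamma(\theta)-\epsilon)|B|>0$, provided
$\epsilon<\gamma(\theta)$.
\item[(ii)] For $\theta>1/3$ there are a degree $d$ and arbitrarily large
$(n,d,\theta d)$-graphs, each with a feasible report for which every sound pair
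has $T'=\emptyset$.
\item[(iii)] For every large prime $q$ there is a Ramanujan graph of degree
$d=q+9$, with a report and a valid set $T$, such that every sound pair has
$|T\setminus T'|\ge(8-o(1))|B|/d$.
\end{enumerate}
\end{theo}

\subsection{Results for arbitrary graphs}

Now let $G$ be any graph, and suppose that at most $b$ vertices are known to be
corrupt, where $0\le b<n/2$ is an integer. When $b$ is specified, ``valid''
means compatible with $|B|\le b$, and ``feasible'' and ``sound'' are understood
accordingly. The previous setting is the case $b=\lfloor(n-1)/2\rfloor$.

For a feasible report $\rho$, let $T_\rho$ be the intersection of all valid sets
and let $B_\rho$ be the complement of their union. This is the largest sound
pair. Thus the best guarantee that an algorithm with unlimited time can give on
$G$ is
\[
\err(G,b)=\max_{\rho}\ \max_{T\text{ valid}}\
\max\{|T\setminus T_\rho|,\ |B\setminus B_\rho|\}.
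\]

\begin{definition}\label{d:phi}
Let $W\subset V$ satisfy $\sigma:=b-|W|\ge0$. Let $s(W)$ be the total number of
vertices in those components of $G-W$ that have at most $\sigma$ vertices. Let
$s'(W)=\sigma$ if $G-W$ has a component $K$ with $\sigma<|K|\le2\sigma$, and
$s'(W)=0$ otherwise. Put
\[
\Phi(G,b)=\max_{|W|\le b}\ \max\{s(W),s'(W)\}.
\]
\end{definition}

\begin{theo}\label{t:all}
For every graph $G$ and every $b<n/2$,
\[
\Phi(G,b)\le\err(G,b)\le2\Phi(G,b).
\]
Moreover, there is a polynomial-time algorithm which, given $G$, $b$ and a
feasible report, returns a sound pair such that every valid $T$ satisfies
\[
\max\{|T\setminus T'|,\ |B\setminus B'|\}\le2\Phi(G,b)\le2\,\err(G,b).
\]
\end{theo}

So all but $o(n)$ vertices can always be identified if and only if
$\Phi(G,b)=o(n)$, and in that case they can be identified efficiently. As there
is no loss in $b$, this answers \cite[Question 4.1]{AMP} for undirected graphs
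and the task of identifying almost all vertices. The factor $2$ achieved by the
algorithm is optimal.

\begin{theo}\label{t:hard}
Fix $\epsilon>0$. Unless $P=NP$, no polynomial-time algorithm, given $G$ and a
feasible report, returns a sound pair with
$|T\setminus T'|\le(2-\epsilon)\,\err(G,b)$ for all valid $T$. This holds
already for $b=\lfloor(n-1)/2\rfloor$.
\end{theo}

\subsection{A result for directed graphs}

In a digraph each vertex reports on its out-neighbors. The algorithm of
\cite[Theorem 1.8]{AMP} for directed expanders has one exponential step, in
which it chooses between two large strongly connected components. The following
statement, whose hypotheses hold for the digraphs of large degree used there,
makes that algorithm polynomial.

\begin{prop}\label{p:dir}
Let $G$ be a digraph in which every set $S$ of at most $n/4$ vertices has at
least $|S|$ out-neighbors outside $S$, and any two disjoint sets of at least
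$3n/8$ vertices are joined by edges in both directions. Let $C_1\ne C_2$ be
strongly connected components, each of size at least $3n/8$, of the digraph
formed by the edges reported $\rt$. Then one can find in polynomial time an
index $i$ such that no valid set meets $C_i$.
\end{prop}

\subsection{Related Work}

The classical theory deals with identifying all the vertices, that is, with the
case $\err(G,b)=0$. Hakimi and Amin~\cite{HA} characterized the networks in
which this is possible, and Dahbura and Masson~\cite{DM} gave a polynomial-time
algorithm for them, based on maximum matchings in a graph of conflicts. Our use
of matchings is in the same spirit.

After \cite{AMP}, the closest work is that of Jin, Mossel and
Ramnarayan~\cite{JMR} on arbitrary graphs. Let $m(G,g)$ be the least number of
corrupt vertices that can prevent the identification of $g$ truthful ones. They
relate this number to separators, and find $g$ truthful vertices in linear time
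when $b\le m(G,g)/2$ and $g<n-2b$. Their factor $2$ is lost in the number of
corrupt vertices, so the result does not reach a slim majority. In
Theorem~\ref{t:all} the factor is lost in the number of unidentified vertices
instead. The obstruction measured by $s(W)$ appears in both \cite{AMP} and
\cite{JMR}. Alweiss~\cite{Alw} studies noisy reports; his summary of the
noiseless case also regards a slim majority as computationally intractable.

\subsection{Techniques}

As in \cite{AMP}, the vertices that vouch for each other are grouped into
blocks, and the difficulty is to decide which of two large blocks is truthful.
Each choice leads to a hard independent set problem. We solve neither problem.
Instead, a single matching gives upper bounds for the two optima, and these
bounds add up to at most $n$, so one of the choices is refuted. The matching is
found by a version of the auction, or push--relabel, method~\cite{Ber,GT}. That
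expansion can make this method run in linear time was shown, for random
bipartite graphs, by Khosla and Anand~\cite{KA}.

The error bound comes from the separation inequality of Haemers~\cite{Hae}; see
\cite{GH} for related bounds on separators. The Ramanujan examples are obtained
by attaching a poorly expanding set to a good expander, an idea used for small
sets by Kahale~\cite{Kah} and by McKenzie and Mohanty~\cite{MM}. For arbitrary
graphs we start from a critical independent set~\cite{Zh} of blocks, and use an
exchange argument going back to Nemhauser and Trotter~\cite{NT}.

\section{Proofs}

Fix a report. A \emph{block} is the vertex set of a connected component of the
graph formed by the edges $uv$ with $\rho(u,v)=\rho(v,u)=\rt$. Two distinct
blocks are \emph{adjacent} if an edge of $G$ joins them. A block is
\emph{consistent} if it is itself a compatible set. The following observation is
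essentially from \cite{AMP}.

\begin{lemma}\label{l:blocks}
If $T$ is compatible then every component of $G[T]$ is a block. The compatible
sets are exactly the unions of pairwise non-adjacent consistent blocks.
\end{lemma}

\begin{pf}
A neighbor $v$ of a vertex $u\in T$ lies in $T$ if and only if
$\rho(u,v)=\rho(v,u)=\rt$. This gives the first assertion. For the second, note
that a set is compatible if and only if each component that it induces is
compatible.
\end{pf}

\subsection{Expanders}

In this subsection we prove Theorem~\ref{t:main}. Put $\theta=\lambda/d$,
$\gamma=\gamma(\theta)$ and $\kappa=\theta^2/(1-\theta^2)$. Then
\[
\kappa\le1/8,\qquad\gamma\le1/2,\qquad\gamma(1-\gamma)=2\kappa .
\]
Let $e(X,Y)$ be the number of ordered adjacent pairs in $X\times Y$. We use the
expander mixing lemma (\cite{AC}, see also \cite{Hae}) in the following form: if
$|X|=xn$ and $|Y|=yn$, then
\begin{equation}\label{e:mix}
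|e(X,Y)-dxyn|\le\lambda n\sqrt{xy(1-x)(1-y)} .
\end{equation}
Suppose that $V=X\sqcup Y\sqcup Z$ and there are no edges between $X$ and $Y$.
Then (\ref{e:mix}) gives $xy\le\theta^2(1-x)(1-y)=\theta^2(|Z|/n+xy)$, that is,
\begin{equation}\label{e:sep}
|X|\,|Y|\le\kappa n|Z| .
\end{equation}

Call a block $C$ a \emph{candidate} if $|C|>n/4$ and $|\partial C|<n/2$. There
are at most three candidates.

\begin{clm}\label{c:giant}
Every valid set $T$ contains a candidate.
\end{clm}

\begin{pf}
A component of $G[T]$ is a block whose boundary lies in $B$, so it suffices to
find a component with more than $|T|/2$ vertices. Suppose there is none. Then
the sizes of the components $K_j$ are the side lengths of a closed, possibly
degenerate, polygon. Hence there are complex numbers $\zeta_j$ of modulus $1$
with $\sum_j\zeta_j|K_j|=0$. The vector $g=\sum_j\zeta_j1_{K_j}$ is orthogonal
to the constants. If $A$ is the adjacency matrix, then
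\[
e(T,T)=g^*Ag\le\lambda\|g\|^2=\lambda|T|.
\]
On the other hand, with $t=|T|/n>1/2$, (\ref{e:mix}) gives
$e(T,T)\ge(dt-\lambda(1-t))|T|$. Thus $\theta\ge t/(2-t)>1/3$, a contradiction.
\end{pf}

\begin{clm}\label{c:rest}
If $C$ is a candidate and $R=V\setminus(C\cup\partial C)$, then
$|R|\le\gamma|\partial C|<n/4$.
\end{clm}

\begin{pf}
Put $w=|\partial C|/n<1/2$ and $x=\min\{|C|,|R|\}/n\le(1-w)/2$. By
(\ref{e:sep}), $x(1-w-x)\le\kappa w$. The left side is strictly increasing for
$x\in[0,(1-w)/2]$. So if $x>\gamma w$, then
\[
x(1-w-x)>\gamma w\,(1-(1+\gamma)w)\ge\gamma(1-\gamma)w/2=\kappa w,
\]
which is impossible. Hence $x\le\gamma w<1/4$. As $|C|>n/4$, it follows that
$|R|=xn$.
\end{pf}

By Claim~\ref{c:rest} any two candidates are adjacent, so a valid set contains
exactly one of them. The next lemma is our means of discarding a candidate.

\begin{lemma}\label{l:count}
Let $P_1,P_2\subset V$, let $J=P_1\cap P_2$, and let $\phi:J\to V$ be an
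injection without fixed points. In time $O(n)$ one can find $i\in\{1,2\}$ such
that every $T\subset P_i$ containing no pair $\{v,\phi(v)\}$ has $|T|\le n/2$.
\end{lemma}

\begin{pf}
The arcs $v\to\phi(v)$ partition $V$ into directed cycles and directed paths,
where a path may be a single vertex. The last vertex of a path lies outside $J$,
so it belongs to at most one of $P_1,P_2$. Define $U_i$ as a sum over the parts.
A path with $k$ vertices contributes $\lceil k/2\rceil$ if its last vertex is in
$P_i$. Every other path or cycle with $k$ vertices contributes
$\lfloor k/2\rfloor$. A set $T\subset P_i$ as in the statement contains no two
consecutive vertices of a part, so $|T|\le U_i$. A part with $k$ vertices
contributes at most $k$ to $U_1+U_2$. Thus $U_1+U_2\le n$, and we return an
index with $U_i\le n/2$.
\end{pf}

Let $C_1\ne C_2$ be candidates. Let $P_i$ be the union of $C_i$ and all blocks
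not adjacent to $C_i$, and let $J=P_1\cap P_2$. By Lemma~\ref{l:blocks}, a valid
set containing $C_i$ is contained in $P_i$.

\begin{clm}\label{c:match}
In time $O(|E|)$ one can find an injection $\phi:J\to V$ such that
$\phi(K)\subset\partial K$ for every block $K\subset J$.
\end{clm}

\begin{pf}
The set $J$ is disjoint from $C_1\cup C_2$ and has no neighbor in it. For
$S\subset J$, the set $V\setminus(S\cup\partial S)$ therefore has more than
$n/2$ vertices, and (\ref{e:sep}) gives
\begin{equation}\label{e:four}
|\partial S|\ge|S|/(2\kappa)\ge4|S| .
\end{equation}

Give each block $K\subset J$ a list that contains, for each edge leaving $K$,
its endpoint outside $K$. The lists are nonempty by (\ref{e:four}). Each block
will read its list cyclically, in passes numbered $0,1,2,\ldots$. Every vertex
has a \emph{level}, initially $0$, and at most one \emph{owner}, initially none.
As long as some block $K\subset J$ owns fewer than $|K|$ vertices, such a block
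reads its next entry $u$. If $K$ is in pass $j$ and $u$ has level $j$, then $K$
becomes the owner of $u$, replacing the previous owner if there is one, and the
level of $u$ becomes $j+1$. Otherwise nothing changes. By keeping a queue of the
blocks that own too few vertices, each step takes constant time.

By induction on $j$, all vertices of $\partial K$ have level at least $j$ once
$K$ starts pass $j$, and an entry has level at least $j+1$ after it is read in
pass $j$. Stop the process at any moment, and let $L_j$ be the set of vertices
of level at least $j$. For $j\ge0$, each vertex of $L_{j+1}$ has an owner, which
acquired it in pass $j$ or later. Let $S$ be the union of these owners. Then
$\partial S\subset L_j$. Also $|S|\ge|L_{j+1}|$, because a block $K$ never owns
more than $|K|$ vertices. By (\ref{e:four}), $|L_{j+1}|\le|L_j|/4$.

The sum of all levels is therefore at most $n/3$. A vertex appears at most $d$
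times in the lists, and the number of times each appearance has been read is at
most its level. So the process ends after at most $dn/3$ steps. At the end each
block $K\subset J$ owns exactly $|K|$ vertices of $\partial K$, and we let $\phi$
map $K$ bijectively onto them.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t:main}]
Compute the blocks and the candidates. While two candidates $C_1,C_2$ remain,
compute the map $\phi$ of Claim~\ref{c:match}. It has no fixed points, and by
Lemma~\ref{l:blocks} no compatible set contains both $v$ and $\phi(v)$. Hence
Lemma~\ref{l:count} gives an index $i$ such that no valid set contains $C_i$,
and we discard $C_i$. After at most two rounds a single candidate $C$ remains.
By Claim~\ref{c:giant} it lies in every valid set. Return $T'=C$ and
$B'=\partial C$. This pair is sound, and by Claim~\ref{c:rest} it omits at most
$\gamma|\partial C|\le\gamma|B|$ vertices. All steps take time $O(|E|)$.

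Finally, $2\sqrt{d-1}\le d/3$ for $d\ge35$, and substituting
$\theta=2\sqrt{d-1}/d$ gives the stated value of $\gamma$.
\end{pf}

\subsection{Lower bounds}

We begin with the two obstructions in Definition~\ref{d:phi}. The first is the
one used in \cite[Proposition 1.6]{AMP}.

\begin{lemma}\label{l:lower}
Let $W\subset V$ and $\sigma=b-|W|\ge0$.
\begin{enumerate}
\item[(a)] There is a report for which $V\setminus W$ is valid and $T_\rho$
misses every component of $G-W$ with at most $\sigma$ vertices.
\item[(b)] If $G-W$ has a component $K$ with $\sigma<|K|\le2\sigma$, there are a
report and a valid $T$ with $|T\setminus T_\rho|\ge\sigma$.
\end{enumerate}
Consequently $\err(G,b)\ge\Phi(G,b)$.
\end{lemma}

\begin{pf}
For (a), let $\rho(u,v)=\rt$ exactly when $u,v\notin W$. Then $V\setminus W$ is
valid, and it stays valid when a component with at most $\sigma$ vertices is
removed from it. For (b), write $K=K_1\sqcup K_2$ with $|K_1|=\sigma$, and
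change the previous report to $\rc$ on all edges between $K_1$ and $K_2$. Both
$V\setminus(W\cup K_2)$ and $V\setminus(W\cup K_1)$ are valid, and only the
first meets $K_1$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t:tight}, (i) and (ii)]
Let $r\le c$ and $w$ be positive rationals with $r+w+c=1$ and $rc\le w^2$. Put
$a=r/(1-c)$ and $a'=c/(1-r)$, so that $a\le a'$. Consider the Markov chain on
three states $R,W,C$ with transition matrix
\[
\begin{pmatrix}a&1-a&0\\ a&1-a-a'&a'\\ 0&1-a'&a'\end{pmatrix}.
\]
The middle entry equals $(w^2-rc)/((1-r)(1-c))\ge0$, and the chain is reversible
with stationary distribution $(r,w,c)$. The trace is $1$ and the determinant is
$-aa'$. So the eigenvalues are $1$ and $\pm\mu$, where
\[
\mu^2=aa'=\frac{rc}{w+rc}.
\]
Replace $R$ by $N$ states. Each is entered from $W$ with probability $a/N$, is
kept with probability $a$, and is otherwise left for $W$. The only new
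eigenvalue is $a\le\mu$. If $r=c$, split $C$ in the same way, which again adds
only the eigenvalue $a$. Let $M$ be the resulting transition matrix and $\pi$
its stationary distribution.

Suppose $\mu\le\theta$. We turn the chain into a graph. Choose $L$ so that all
the numbers $\pi_iL$ are integers, and replace each state $i$ by $\pi_iL$
copies. Give the transition from a copy of $i$ to a copy of $j$ the probability
$M_{ij}/(\pi_jL)$. This is a symmetric stochastic $L\times L$ matrix $M'$ with
the same nonzero eigenvalues as $M$. Choose $d\ge(3L/\theta)^2$ so that every
nonzero $dM'_{xy}$ is an integer greater than $2$.

Friedman's theorem~\cite{Fr} says that for fixed $k\ge3$ and all large even $m$
there is an $(m,k,2\sqrt{k-1}+1)$-graph. Whenever $M'_{xy}>0$, let
$H_{xy}=H_{yx}$ be such a graph on $[m]$ with $k=dM'_{xy}$, and join $(x,u)$ to
$(y,v)$ if $uv$ is an edge of $H_{xy}$. This defines a simple $d$-regular graph
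on $n=Lm$ vertices. Its adjacency matrix acts as $dM'$ on functions of the first
coordinate, and has norm at most $3L\sqrt d\le\theta d$ on their orthogonal
complement. So it is an $(n,d,\theta d)$-graph. Deleting the $wn$ vertices that
correspond to $W$ breaks the $rn$ vertices that correspond to $R$ into
components of size at most $rn/N$. If $r=c$, the same holds for $C$.

For (i), note that $(r,w,c)=(\gamma/2,1/2,(1-\gamma)/2)$ with
$\gamma=\gamma(\theta)$ gives $\mu=\theta$. Moving a little mass from $r$ to $c$
makes $\mu<\theta$. Then moving a still smaller amount from $w$ to $c$ gives
rational parameters with $\mu<\theta$, $w<1/2$ and $r/w\ge\gamma-\epsilon$. For
(ii), take $r=c$ slightly larger than $1/4$, so that $w<1/2$ and
$\mu=r/(1-r)<\theta$. In both cases choose $N$ with $w+r/N<1/2$, and apply
Lemma~\ref{l:lower}(a).
\end{pf}

\begin{pf}[Proof of Theorem \ref{t:tight}, (iii)]
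We write $\bJ$ for an all-ones matrix of the appropriate size. On
$U=\mathbb Z_q^2$, join $(x,y)$ to $(x',y')$ if $y+y'=xx'$, allowing loops for
now. This graph is $q$-regular. Two distinct vertices have one common neighbor
if $x\ne x'$ and none otherwise. So if $A_0$ is its adjacency matrix, and $\Pi$
is the orthogonal projection onto functions of $x$ alone, then
\begin{equation}\label{e:polar}
(A_0-\bJ/q)^2=q(I-\Pi).
\end{equation}

Let $W=\{(x,y):1\le x\le(q-1)/2\}$ and $R_0=\{1,2,3,4\}\times\mathbb Z_q$. Join
$(i,z)\in R_0$ to the $q-1$ vertices $(x,z\pm ix)$ of $W$. Each vertex of $W$
gets $8$ such neighbors. Let $N$ be the $U\times R_0$ incidence matrix; then
$\Pi N=(2/q)1_W1^\top$. Two distinct vertices $(i,z)$ and $(i',z')$ have no
common neighbor if $z=z'$, one if $i=i'$, and two otherwise. Let $E_1$ and $E_2$
be the positive semidefinite $0/1$ matrices of the relations $i=i'$ and $z=z'$.
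We get $N^\top N=qI+2\bJ-E_1-2E_2$, and hence
\begin{equation}\label{e:gram}
N^\top(I-\Pi)N=qI+(2/q)\bJ-E_1-2E_2 .
\end{equation}
This matrix annihilates the constants, and is at most $qI$ on their orthogonal
complement.

Obtain $R$ by deleting any $\lceil q^{3/4}\rceil$ vertices from $R_0$, and write
$|R|=4(1-\eta)q$. Let $A$ be the adjacency matrix of the graph on $U\cup R$.
Take a real vector $(h,g)$ on $U\cup R$, and extend $g$ by zero to $R_0$. Write
$h=h_0+h_1$ with $h_0=\Pi h$. Write $g=g_0+g_1$, where $g_0$ is constant on
$R_0$ and $g_1$ is orthogonal to it. Then $|1^\top g|=2\sqrt q\,\|g_0\|$, and
$\|g_0\|^2\le(1-\eta)\|g\|^2$ by the Cauchy--Schwarz inequality. Also
\[
N-\bJ/q=(I-\Pi)N+q^{-1}(2\cdot1_W-1)1^\top,
\]
where $2\cdot1_W-1$ is a function of $x$ of norm $q$. By (\ref{e:polar}) and
(\ref{e:gram}), the quadratic form of $A-\bJ/q$ at $(h,g)$ is at most
\[
\sqrt q\,\bigl(\|h_1\|^2+2\|h_1\|\|g_1\|+4\|h_0\|\|g_0\|\bigr)+4\|g\|^2
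\]
in absolute value. The expression in parentheses is at most
\[
\tfrac53\|h_1\|^2+\tfrac32\|g_1\|^2+(2-\tfrac\eta5)\|h_0\|^2
+(2+\tfrac\eta4)\|g_0\|^2\le(2-\tfrac\eta5)(\|h\|^2+\|g\|^2),
\]
where we used $(2+\frac\eta4)(1-\eta)+\frac32\eta\le2-\frac\eta4$. Thus
$\|A-\bJ/q\|\le(2-\eta/5)\sqrt q+4$.

It remains to make the graph simple and regular of the even degree $d=q+9$.
Delete the loops, and give each vertex of $R$ ten more neighbors in $W$, all
distinct. Now the vertices of $R$ have degree $d$, and all degrees lie between
$q-1$ and $d$. Add a largest possible set of new edges inside $U$ that keeps the
graph simple and all degrees at most $d$. Suppose the result is not regular. By
parity there are two deficient vertices $u,v$, or a vertex $u=v$ that lacks two
edges. The deficient vertices form a clique, so all but at most $d$ vertices of
$U\setminus W$ are on new edges, and there are $\Omega(q^2)$ new edges. Only
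$O(q)$ of them touch $u$, $v$ or their neighbors. Replacing any other new edge
$xy$ by $ux$ and $vy$ contradicts maximality.

We have deleted loops and added a graph of maximum degree at most $10$. Since
$\bJ$ vanishes on vectors orthogonal to the constants, the final graph has
$\lambda\le(2-\eta/5)\sqrt q+15$. This is less than $2\sqrt{d-1}$ for large $q$,
because $\eta\sqrt q\to\infty$. Every vertex of $R$ is isolated in $G-W$, and
$|W|+1<n/2$. By Lemma~\ref{l:lower}(a), there is a report with $B=W$ for which
$|T\setminus T_\rho|\ge|R|=(8-o(1))|W|/d$.
\end{pf}

\subsection{Arbitrary graphs}

Here we prove Theorem~\ref{t:all}. In view of Lemma~\ref{l:lower}, it suffices
to give the algorithm.

For a union of blocks $I$, let $\Gamma(I)$ be the union of all blocks adjacent
to some block in $I$, and put $f(I)=|I|-|\Gamma(I)|$. The maximum of $f$ over
unions of blocks from a given family can be found by one minimum cut
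computation. Indeed, join a source to each block $K$ of the family by an arc of
capacity $|K|$, join $K$ to a second copy of each adjacent block by an arc of
infinite capacity, and join the second copy of each block $K'$ to a sink by an
arc of capacity $|K'|$. The best cut in which the blocks of $I$ are on the
source side has capacity equal to the total size of the family minus $f(I)$.

Let $I^*$ maximize $f$ over all unions of consistent blocks. For any $I$, the
set $I^\circ=I\setminus\Gamma(I)$ has
$\Gamma(I^\circ)\subset\Gamma(I)\setminus I$, and so $f(I^\circ)\ge f(I)$. We
may therefore assume that the blocks of $I^*$ are pairwise non-adjacent. Put
$W^*=\Gamma(I^*)$ and $X^*=V\setminus(I^*\cup W^*)$. For each union of blocks
$J\subset I^*$, the inequality $f(J)\le f(I^*)$ says that
\begin{equation}\label{e:crit}
|W^*\setminus\Gamma(J)|\le|I^*\setminus J| .
\end{equation}
For such $J$ define
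\[
\cost(J)=|\Gamma(J)|+|I^*\setminus J|+|X^*|/2=|I^*|+|X^*|/2-f(J).
\]

\begin{clm}\label{c:cost}
Every compatible set $T$ satisfies $\cost(T\cap I^*)\le|B|$ and
$|T|\le|I^*|+|X^*|/2$.
\end{clm}

\begin{pf}
The set $I=I^*\cup(T\cap X^*)$ is a union of consistent blocks, and
$\Gamma(I)\subset W^*\cup(X^*\setminus T)$. Since $f(I)\le f(I^*)$, we get
$|T\cap X^*|\le|X^*|/2$. Put $J=T\cap I^*$. The sets $\Gamma(J)$,
$I^*\setminus J$ and $X^*\setminus T$ are disjoint subsets of $B$, which gives
the first inequality. For the second, (\ref{e:crit}) gives
$|T\cap W^*|\le|W^*\setminus\Gamma(J)|\le|I^*\setminus J|$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t:all}]
Let $\mathcal J$ be the family of unions of blocks $J\subset I^*$ with
$\cost(J)\le b$. The algorithm returns
\[
T'=\bigcap_{J\in\mathcal J}J,\qquad B'=\Gamma(T').
\]
To decide whether a block $K\subset I^*$ lies in $T'$, maximize $f$ over unions
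of the other blocks of $I^*$. So the running time is polynomial. By
Claim~\ref{c:cost}, $T\cap I^*\in\mathcal J$ for every valid $T$. Hence
$\mathcal J$ is nonempty and the pair is sound.

For the analysis, choose $J_0\in\mathcal J$ with $|\Gamma(J_0)|$ minimal, and
put
\[
W=\Gamma(J_0),\qquad\sigma=b-|W|,\qquad X=V\setminus(J_0\cup W),\qquad
Z=J_0\setminus T'.
\]
The unidentified vertices form the set $X\cup Z\cup(W\setminus B')$. Since
$\cost(J_0)\le b$,
\begin{equation}\label{e:sigma}
|I^*\setminus J_0|+|X^*|/2\le\sigma .
\end{equation}
We note three facts.
\begin{enumerate}
\item \emph{$X$ is a union of components of $G-W$, and $|X|\le2\sigma$.} Indeed,
$\partial J_0\subset W$, and
$X=X^*\cup(I^*\setminus J_0)\cup(W^*\setminus W)$. Now apply (\ref{e:crit}) and
(\ref{e:sigma}).
\item \emph{$Z$ is a union of components of $G-W$ of size at most $\sigma$.}
Each block $K\subset Z$ is a component of $G-W$, and is missed by some
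$J\in\mathcal J$. So $|K|\le|I^*\setminus J|\le b-|\Gamma(J)|\le\sigma$, by the
choice of $J_0$.
\item \emph{$|W\setminus B'|\le|Z|$.} Otherwise $f(T')>f(J_0)$, so that
$T'\in\mathcal J$, while $|\Gamma(T')|<|W|$. This contradicts the choice of
$J_0$.
\end{enumerate}

Write $\Phi=\Phi(G,b)$. If every component in $X$ has at most $\sigma$ vertices,
then $|X|+|Z|\le s(W)\le\Phi$. The number of unidentified vertices is then at
most $|X|+2|Z|\le2\Phi$.

Otherwise $\sigma=s'(W)\le\Phi$, and still $|Z|\le s(W)\le\Phi$. For a valid
$T$, Claim~\ref{c:cost} and (\ref{e:sigma}) give
\[
|T\setminus T'|\le|I^*\setminus J_0|+|Z|+|X^*|/2\le\sigma+|Z|\le2\Phi,
\]
and the third fact gives
\[
|B\setminus B'|\le b-|B'|=\sigma+|W\setminus B'|\le\sigma+|Z|\le2\Phi .
\]
\end{pf}

\subsection{Hardness}

We first observe that the worst case is always attained on the truthful side.

\begin{lemma}\label{l:side}
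$\err(G,b)$ is the maximum of $|T\setminus T_\rho|$ over all reports $\rho$ and
valid sets $T$.
\end{lemma}

\begin{pf}
Suppose that $D=B\setminus B_\rho$ is larger than $T\setminus T_\rho$. All
neighbors of $T_\rho$ lie in $T_\rho\cup B_\rho$. Change the reports made by the
vertices of $D$ so that they are correct for the set $T_\rho\cup D$. For the new
report both $T$ and the larger set $T_\rho\cup D$ are valid, so the latter has
at least $|D|$ unidentifiable vertices.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t:hard}]
Let $F$ be a graph on $\{1,\ldots,h\}$ and let $1\le k\le h$. We reduce from the
problem of deciding whether $F$ has an independent set of size $k$. Choose a
prime $p$ between $Ah^2$ and $2Ah^2$, where $A=A(\epsilon)$ is a large constant.
Put
\[
\pi=hp,\qquad m=p^3,\qquad q=2\pi,\qquad z=q+k,\qquad s=mz .
\]
Let $P=\{1,\ldots,h\}\times\mathbb Z_p$, with $(i,x)$ adjacent to $(i',x')$ when
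$ii'$ is an edge of $F$. For each index
$\ell=(\alpha,\beta,\xi)\in\mathbb Z_p^3$, let
$P_\ell=\{(i,\alpha i+\beta):1\le i\le h\}$. Each $P_\ell$ induces a copy of
$F$, and two distinct points of $P$ lie together in $P_\ell$ for at most $p$
indices.

Add disjoint sets $X_1,X_2$ of size $s$, and for each $\ell$ add sets $Q_\ell$
of size $q$ and $Z_\ell$ of size $z$. Put $X=X_1\cup X_2$ and
$Y_\ell=Q_\ell\cup Z_\ell$, and let $Q,Z,Y$ be the unions of the sets
$Q_\ell,Z_\ell,Y_\ell$, respectively. Make each of $X$, $X_2\cup Q$ and $Y_\ell$
a clique, and join $Q_\ell$ completely to $P\setminus P_\ell$. Finally, add
$mk-\pi-1$ universal vertices, adjacent to all other vertices. The resulting
graph $G$ has $n=4s-1$ vertices. With $b=(n-1)/2$, a compatible set is valid if
and only if it has at least $2s$ vertices.

Let $\rho_0(u,v)=\rt$ exactly when $u$ and $v$ lie in the same one of the sets
$X_1,X_2,Q_\ell,Z_\ell$. The sets $X_1\cup Z$ and $X_2\cup Z$ are valid for
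$\rho_0$. If $F$ has an independent set of size $k$, let $I_\ell$ be its copy in
$P_\ell$. Then $X_1\cup(Z\setminus Z_\ell)\cup Q_\ell\cup I_\ell$ is also valid
for every $\ell$, so every sound pair for $\rho_0$ has $T'=\emptyset$.

If $F$ has no such set, then Claim~\ref{c:no} below gives
$\err(G,b)\le(1+\epsilon/2)s$ for large $A$. In that case an algorithm as in the
theorem leaves fewer than $2s$ vertices of $X_1\cup Z$ unidentified, so it
returns $T'\ne\emptyset$. Running it on $\rho_0$ therefore decides the instance.
\end{pf}

\begin{clm}\label{c:no}
If $F$ has no independent set of size $k$, then
$\err(G,b)\le s+O(\pi^2z)=(1+O(h^2/p))s$, with absolute implied constants.
\end{clm}

\begin{pf}
Fix any feasible report $\rho$ and a valid set $T$. By Lemma~\ref{l:side} it
suffices to bound $|T\setminus T_\rho|$. A valid set containing a universal
vertex is a single block. Every other valid set meets it, hence contains it, and
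hence equals it. So we may assume that all valid sets lie in $X\cup Y\cup P$.

Call the intersection of a valid set with a given set its \emph{trace} on that
set. By Lemma~\ref{l:blocks}, two traces on a clique are equal or disjoint. Thus
if $T_\rho$ meets a clique, then all traces on it are equal. If $T_\rho$ misses
the clique, then every trace on it is disjoint from some trace on it.

If valid sets $T_1,T_2$ have disjoint traces on $Q$, then for every $\ell$,
\begin{equation}\label{e:pair}
|T_1\cap Y_\ell|+|T_2\cap Y_\ell|\le2z,
\quad\text{with equality only if both traces are }Z_\ell .
\end{equation}
Indeed, equal traces lie in $Z_\ell$, and disjoint traces have total size at
most $q+z<2z$. In particular $|T_1\cap Y|+|T_2\cap Y|\le2s$. We distinguish four
cases.

\smallskip\noindent
\emph{Case 1: $T_\rho$ meets $X_2$, or meets both $X$ and $Q$.} All valid sets
have the same trace on $X\cup Q$, so $|T\setminus T_\rho|\le|Z|+|P|=s+\pi$.

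\smallskip\noindent
\emph{Case 2: $T_\rho$ meets $X_1$ but not $X_2\cup Q$.} All valid sets have the
same trace on $X$, and it lies in $X_1$. Let $T_2$ be a valid set whose trace on
$Q$ is disjoint from that of $T$. Then $|T_2\cap Y|\ge s-\pi$, so
$|T\cap Y|\le s+\pi$ and $|T\setminus T_\rho|\le s+2\pi$.

\smallskip\noindent
\emph{Case 3: $T_\rho$ meets $Q$ but not $X$.} All valid sets have the same
trace on $X_2\cup Q$, so they all miss $X_2$. Suppose that $T_\rho$ meets
exactly $a$ of the sets $Q_\ell$. On the corresponding $a$ cliques $Y_\ell$ all
traces are equal, and on each of the others they lie in $Z_\ell$. Hence every
valid set has at least $s-aq-\pi$ vertices in $X_1$. Comparing $T$ with a valid
set whose trace on $X$ is disjoint from its own gives $|T\cap X|\le aq+\pi$.
Therefore $|T\setminus T_\rho|\le aq+\pi+(m-a)z+\pi\le s+2\pi$.

\smallskip\noindent
\emph{Case 4: $T_\rho$ misses $X\cup Q$.} Call two valid sets \emph{opposite} if
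their traces on $X\cup Q$ are disjoint. Every valid set $T_1$ has an opposite.
To see this, choose valid sets $T_2$ and $T_3$ that are disjoint from $T_1$ on
$X$ and on $Q$, respectively. Suppose neither is opposite to $T_1$. Then $T_2$
has the same nonempty trace on $Q$ as $T_1$, and $T_3$ has the same trace on $X$
as $T_1$. It follows that $T_1$ and $T_2$ agree on $X_2$, so both miss $X_2$.
Now $T_2$ and $T_3$ have disjoint traces on $Q$, and their traces on $X$ are
disjoint subsets of $X_1$. This gives $|T_2|+|T_3|\le3s+2\pi<4s$, a
contradiction.

Opposite sets $T_1,T_2$ have total size at least $4s$, of which at most $2s$
lies in $X$ and at most $2\pi$ lies in $P$. Hence
\begin{equation}\label{e:def}
\sum_\ell\bigl(2z-|T_1\cap Y_\ell|-|T_2\cap Y_\ell|\bigr)\le2\pi .
\end{equation}
By (\ref{e:pair}), every valid set has trace $Z_\ell$ on $Y_\ell$ for all but at
most $2\pi$ indices. So every trace on $X$ has at least $s-3\pi z>2s/3$
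vertices. Consequently there are at most two different traces on $X$, and each
has at most $s+3\pi z$ vertices.

Let $\Lambda$ be the set of indices with $T\cap Y_\ell=Z_\ell$; it omits at most
$2\pi$ indices. For $\ell\in\Lambda$, every trace on $Y_\ell$ is either $Z_\ell$
or a subset of $Q_\ell$. Call $\ell\in\Lambda$ \emph{lost} if some valid set
misses $Z_\ell$, and fix such a set $T_\ell$. Its opposite has at most $z$
vertices in $Y_\ell$, and $z>2\pi$. So (\ref{e:def}) shows that $T_\ell$ meets
$Q_\ell$. Let $K_\ell$ be the block containing $T_\ell\cap Q$. A given block
equals $K_\ell$ for at most $2\pi$ lost indices, because a valid set meets at
most $2\pi$ of the sets $Q_\ell$.

Call a block contained in a valid set \emph{special} if it meets $X$, or meets
$P$, or has more than $z$ vertices in some $Y_{\ell'}$ with
$\ell'\notin\Lambda$. There are at most $2$, $\pi$ and $2\pi$ blocks of these
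three kinds, respectively. So $K_\ell$ is special for only $O(\pi^2)$ lost
indices.

Suppose that $\ell$ is lost and $K_\ell$ is not special. Every vertex of
$T_\ell$ with a neighbor in $T_\ell\cap Q$ lies in $K_\ell$. Therefore
$T_\ell\cap X\subset X_1$, $T_\ell\cap P\subset P_\ell$, and
$|T_\ell\cap Y_{\ell'}|\le z$ for every $\ell'$. Moreover
$|T_\ell\cap Y_\ell|\le q=z-k$. As $|T_\ell|\ge2s$, it follows that
$|T_\ell\cap P_\ell|\ge k$, and so $T_\ell\cap P_\ell$ spans an edge. The block
containing this edge has at least two points in $P$, and all its points in $P$
lie in $P_\ell$. At most $\pi/2$ blocks have two or more points in $P$, and each
of them can arise in this way for at most $p$ indices.

Altogether there are $O(\pi^2)$ lost indices. If $\ell\in\Lambda$ is not lost,
then $T\cap Y_\ell=Z_\ell\subset T_\rho$. Hence
$|T\setminus T_\rho|\le(s+3\pi z)+\pi+2z\cdot O(\pi^2)$, as required.
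\end{pf}

\section{Directed Graphs}

\begin{pf}[Proof of Proposition \ref{p:dir}]
Let $D(v)$ be the set of vertices reachable from $v$ along edges reported $\rt$,
including $v$ itself. Say that $u$ and $v$, not necessarily distinct,
\emph{conflict} if a vertex in one of the sets $D(u),D(v)$ reports $\rc$ on a
vertex in the other; compare \cite{DM}. A compatible set containing $v$ contains
$D(v)$, so it contains no conflicting pair.

Let $P_i$ be the set of vertices that conflict neither with themselves nor with
any vertex of $C_i$. A valid set that meets $C_i$ contains $C_i$, and so is a
subset of $P_i$. There are edges in both directions between $C_1$ and $C_2$, and
one of them is reported $\rc$ because the components are distinct. Hence every
vertex of $C_1$ conflicts with every vertex of $C_2$. So $J=P_1\cap P_2$ misses
$C_1\cup C_2$, and $|J|\le n/4$.

If $v\in J$ then $D(v)\subset J$. For $S\subset J$, the set
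$\bigcup_{v\in S}D(v)$ therefore has at least $|S|$ out-neighbors outside
itself. Each of them is reported $\rc$ by a vertex of this set, and so conflicts
with a vertex of $S$. By Hall's theorem there is an injection $\phi:J\to V$ such
that $v$ conflicts with $\phi(v)$ for all $v\in J$, and it can be found in
polynomial time. It has no fixed points, and Lemma~\ref{l:count} gives the
required index.
\end{pf}

\section{Discussion and Open Problems}

The Ramanujan graphs in Theorem~\ref{t:tight}(iii) have about $d^2$ vertices.
For any $\epsilon>0$, a large random lift of a fixed connected $d$-regular graph
has, with high probability, all its new eigenvalues at most
$2\sqrt{d-1}+\epsilon$ in absolute value (see \cite{Bor}). Lifting our examples
thus gives the same lower bound on arbitrarily large
$(n,d,2\sqrt{d-1}+\epsilon)$-graphs. We have not removed the $\epsilon$ in this
statement. Also, although $1/3$ is the exact threshold for the ratio
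$\lambda/d$, we do not know whether $35$ is the least degree from which all
Ramanujan graphs allow detection.

The algorithm of Theorem~\ref{t:all} computes one minimum cut for each block.

\begin{quest}
Can the guarantee of Theorem~\ref{t:all} be achieved in linear time?
\end{quest}

The analysis of that algorithm uses the symmetry of the network. In a digraph, a
vertex can audit a set without being audited by it, and a small set of truthful
vertices can then be certified by the vertices that point to it.

\begin{quest}
Is there a polynomial-time algorithm that comes within a constant factor of the
optimal worst-case error on every digraph?
\end{quest}

\end{document}
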